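\documentclass{amsart}
\usepackage{amssymb,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\At}{\mathbb{A}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\abs}[1]{\langle #1\rangle}
\newcommand{\tru}{\kw{true}}
\newcommand{\fls}{\kw{false}}
\newcommand{\bool}{\kw{bool}}
\newcommand{\nat}{\kw{nat}}
\newcommand{\name}{\kw{name}}
\newcommand{\term}{\kw{term}}
\newcommand{\PNA}{\mathrm{PNA}^{+}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\fr}{\mathrel{\#}}
\newcommand{\con}{\smile}
\newcommand{\ncon}{\not\smile}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\R}{\mathrel{R}}

\begin{document}
\title{Computability and Universality in Nominal Scott Domains}
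\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nominal Scott domains were introduced by L\"osch and Pitts to model
higher-order programs with locally scoped names and name abstraction.
Plotkin's full abstraction theorem is known to carry over to them. Two
other pillars of classical domain theory have had no nominal counterpart:
that every computable element is the meaning of a program, and that one
domain contains every other as a retract.

We settle both questions, and in each case the classical statement fails.
Plotkin's existential quantifier does not suffice to define the computable
elements, nor does any collection of second-order functionals over booleans,
numbers and names. A single quantifier over syntax trees does suffice, at all
types. There is no universal nominal Scott domain. The coherent ones,
however, are exactly those that are retracts of the domain of predicates on
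syntax trees.
\end{abstract}

\maketitle

\section*{Introduction}

A denotational model is most useful when we know which of its elements are
programs and how its domains are related to one another. For Scott domains
and PCF there is a classical answer to each question:
\begin{description}
\item[(Definability)] Every computable element is definable, once PCF has
been extended with parallel-or and a continuous existential quantifier
$\exists$ over the natural numbers \cite{Plo77}.
\item[(Embedding)] There is a countably based Scott domain of which all
others are retracts \cite{GS90}.
\end{description}
The first says that the language lacks nothing that the model can compute.
The second allows types, including recursive ones, to be treated as
retractions of a single space.

Languages that manipulate names and binders call for a domain theory inside
nominal sets \cite{GP02,Pit13}. Turner and Winskel \cite{TW09} showed that
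the joins to work with are those of directed sets whose members share a
finite support. L\"osch and Pitts \cite{LP13,LP14,Los14} built a cartesian
closed category of \emph{nominal Scott domains} on this basis. They used it
to interpret PNA, an extension of PCF with Odersky's local names
\cite{Ode94}, name abstraction and a type of syntax trees. Their main theorem
is that the model is fully abstract for the language $\PNA$, which adds
parallel-or, existential quantification over names and definite description
of names. Its proof shows that compact elements are definable at certain
simple types, of which all other types are definable retracts. This leaves
open what becomes of (Definability) and (Embedding). Computability over
names is well understood for first-order data \cite{BT18}, but we know of no
earlier answer to either question.

This paper answers both. Let $\E$ be the continuous existential quantifier
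over syntax trees. We show that $\PNA$ with $\E$ defines exactly the
computable elements of every type (Theorem~\ref{thm:universal}). One might
expect $\E$ to be programmable from the quantifiers over numbers and names,
since a tree is just a number together with a list of names. It is not, even
with the help of arbitrary second-order functionals over those types
(Theorem~\ref{thm:necessary}). The obstruction is symmetry: a program can
return a negative answer after guessing boundedly many names, and that is too
few to single out a witness that it must not overlook. As for (Embedding), no
nominal Scott domain is universal (Theorem~\ref{thm:nouniversal}), but there
is a universal coherent one (Theorem~\ref{thm:coherent}), and it is the
meaning of a first-order type.

The positive results adapt methods of Plotkin: the induction on types of
\cite{Plo77}, and the three-valued comparisons and the retraction of
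\cite{Plo78}. The negative results have no classical analogue. For
Theorem~\ref{thm:necessary} we combine the use of logical relations to prove
undefinability, as in \cite{Sie92}, with the bounded supports used in lower
bounds for choiceless computation \cite{BGS99}.

Sections~\ref{sec:domains} and~\ref{sec:language} recall the domains and the
language. Section~\ref{sec:computable} defines the computable elements, and
Section~\ref{sec:definability} shows how to program them.
Section~\ref{sec:relation} introduces the logical relation and proves that
weaker quantifiers will not do. Section~\ref{sec:universal} treats universal
domains.

\section{Nominal Scott Domains}
\label{sec:domains}

Fix a countably infinite set $\At$ of names. A \emph{nominal set} is a set
acted on by the finite permutations of $\At$ in which each element $x$ has a
finite \emph{support}: a set of names such that every permutation fixing it
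pointwise fixes $x$. We write $a\fr x$, and call $a$ \emph{fresh} for $x$, if
some support of $x$ omits $a$. Subsets and functions carry the induced action,
and are \emph{equivariant} if they have empty support. The nominal set
$[\At]X$ consists of abstractions $\abs{a}x$, taken up to renaming of $a$.
For $a\fr p$, the \emph{concretion} $p@a$ is the unique $x$ with
$p=\abs{a}x$.

For finite $A\subseteq\At$, an \emph{$A$-orbit} is an orbit under the
permutations fixing $A$ pointwise. A set is \emph{orbit-finite} if it is a
finite union of $A$-orbits for some $A$. If $B\supseteq A$ is finite, each
$A$-orbit splits into finitely many $B$-orbits. Orbit-finite sets are closed
under products and finitely supported subsets. See \cite{Pit13} for these
facts.

\begin{defi}[\cite{LP14}]
Let $D$ be a nominal set with an equivariant partial order. A directed subset
is \emph{uniform-directed} if one finite set supports all its members. An
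element $c$ is \emph{compact} if, whenever $c$ is below the join of a
uniform-directed set, it is below a member of that set. We call $D$ a
\emph{nominal Scott domain}, or just a \emph{domain}, if
\begin{enumerate}
\item it has a least element, joins of uniform-directed subsets, and joins of
bounded finitely supported subsets;
\item its set $KD$ of compact elements is countable, and every element is the
join of a uniform-directed subset of $KD$.
\end{enumerate}
A function is \emph{continuous} if it is finitely supported and monotone and
preserves joins of uniform-directed sets.
\end{defi}

For compact $u$ and $v$, the step function $u\searrow v$ returns $v$ on
arguments above $u$ and $\bot$ elsewhere. We use the following results of
L\"osch and Pitts.

\begin{prop}[\cite{LP14}]\label{prop:LP}
The flat lifting $X_\bot$ of a countable nominal set is a domain. If $D$ and
$D'$ are domains, so are $D\times D'$, the set $D\to D'$ of continuous
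functions ordered pointwise, and $[\At]D$ ordered by concretion at a fresh
name. Their compact elements are, respectively, the pairs of compact
elements, the joins of bounded orbit-finite sets of step functions, and the
abstractions of compact elements. In any domain, the join of a bounded
orbit-finite set of compact elements is compact.
\end{prop}

We write $x\con y$, and call $x$ and $y$ \emph{consistent}, if they have an
upper bound. A domain is \emph{coherent} if every finitely supported,
pairwise consistent subset is bounded.

\begin{exa}\label{exa:graphs}
For $X\subseteq\{3,4,5,\dots\}$, let $D_X$ consist of the finitely supported
directed graphs $G\subseteq\At\times\At$ with no directed cycle whose length
is in $X$, ordered by inclusion. (The vertices of a cycle are distinct.)
Joins of bounded sets are unions. A given finite set supports only finitely
many graphs, so $D_X$ is countable, uniform-directed sets are finite, and
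every element is compact. Hence $D_X$ is a domain. If $3\in X$, the three
edges of a directed triangle are pairwise consistent but unbounded, so $D_X$
is not coherent.
\end{exa}

\begin{lem}\label{lem:coherent}
Flat domains and products of coherent domains are coherent. If $D'$ is
coherent, so are $D\to D'$ and $[\At]D'$. A finitely supported, pairwise
consistent $S\subseteq[\At]D'$ has join
\begin{equation}\label{eq:absjoin}
\bigsqcup S=\abs{a}\bigsqcup\{p@a\mid p\in S,\ a\fr p\}
\qquad\text{for any }a\fr S.
\end{equation}
\end{lem}
\begin{proof}
The first sentence is clear. A finitely supported, pairwise consistent set
of functions has a pointwise join, which is continuous because joins commute.
In \eqref{eq:absjoin}, if $a$ is fresh for consistent $p$ and $p'$ then it is
fresh for $p\sqcup p'$, so the inner set is pairwise consistent and has a
join. By equivariance the right-hand side does not depend on the choice of
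$a\fr S$. Choosing $a$ fresh also for a given $p\in S$ shows that it is above
$p$. Choosing $a$ fresh also for a given upper bound of $S$ shows that it is
below that bound.
\end{proof}

Suppose $D'$ is coherent. A \emph{table} is a finitely supported
$T\subseteq KD\times KD'$ such that $u\con u'$ implies $v\con v'$ for all
$(u,v),(u',v')\in T$. Tables are exactly the finitely supported sets of pairs
whose step functions are bounded, and the join of those step functions is
\[
f_T(x)=\bigsqcup\{v\mid (u,v)\in T,\ u\sqsubseteq x\}.
\]
Every continuous $f$ is the join of the table
$T'=\{(u,v)\mid v\sqsubseteq f(u)\}$. If $f_T\ncon f$, then $T\cup T'$ is not
a table, and joining the first components of an offending pair of entries
gives the left-to-right half of
\begin{equation}\label{eq:incon}
f_T\ncon f\iff v\ncon f(u')\text{ for some }(u,v)\in T
\text{ and compact }u'\sqsupseteq u.
\end{equation}
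The other half is immediate. In particular, inconsistent functions take
inconsistent values at some argument.

\section{The Language}
\label{sec:language}

The types of $\PNA$ are
\[
\tau ::= \bool\mid\nat\mid\name\mid\term\mid
\tau\times\tau\mid\tau\to\tau\mid\delta\tau .
\]
The first four are \emph{flat}. They denote the liftings of the booleans, the
natural numbers, $\At$, and the nominal set $\Lambda$ of untyped
$\lambda$-terms over $\At$ modulo $\alpha$-equivalence. We call elements of
$\Lambda$ \emph{trees}, to keep them apart from programs. Products and
function types have their usual meaning, and $\sem{\delta\tau}=[\At]\sem\tau$.
By Lemma~\ref{lem:coherent}, every $\sem\tau$ is coherent.

Local scoping is interpreted by an equivariant continuous \emph{restriction}
operation $a\backslash d$, defined by induction on types \cite{LP14}. At flat
types it is $d$ if $a\fr d$ and $\bot$ otherwise. It acts componentwise on
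pairs, and
\begin{equation}\label{eq:restriction}
(a\backslash f)(x)=b\backslash\bigl(((a\,b)\cdot f)(x)\bigr),
\qquad
(a\backslash p)@b=a\backslash(p@b),
\end{equation}
where $b$ is fresh for the other data in each equation. Concretion extends to
all names, strictly, by
\begin{equation}\label{eq:concretion}
p@b=a\backslash\bigl((a\,b)\cdot(p@a)\bigr)\qquad\text{for }a\fr(p,b).
\end{equation}

Programs are simply typed $\lambda$-terms with pairs over the following
constants.
\begin{itemize}
\item The constants of PCF, with a conditional and a least fixed point
operator $\kw{fix}$ at each type.
\item Each name, equality of names, and at each type the swapping operation
$(a,b,d)\mapsto(a\,b)\cdot d$, strict in $a$ and $b$.
\item At each type, concretion and the operators
$\kw{new}(f)=a\backslash f(a)$ and $\kw{abs}(f)=\abs{a}f(a)$, where $a\fr f$.
\item Strict constructors $\kw{V}:\name\to\term$,
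$\kw{A}:\term\to\term\to\term$ and $\kw{L}:\delta\term\to\term$, with case
analysis.
\item Parallel-or $\vee$, and the operators $\kw{ex}$ and $\kw{the}$
described next.
\end{itemize}
For a family of lifted booleans, $\bigvee$ is $\tru$ if some member is
$\tru$, $\fls$ if all are $\fls$, and $\bot$ otherwise. The operations
$\bigwedge$ and $\wedge$ are dual. Then
$\kw{ex}(f)=\bigvee_{a\in\At}f(a)$, while $\kw{the}(f)$ is $a$ if $f$ is
$\tru$ at $a$ and $\fls$ at all other names, and is $\bot$ if there is no
such $a$.

L\"osch and Pitts take binders as primitive where we take constants. The
presentations are interchangeable: their $\nu a.\,e$ and $\alpha a.\,e$ mean
$\kw{new}(\lambda x.\,e[x/a])$ and $\kw{abs}(\lambda x.\,e[x/a])$, and we use
these abbreviations. An element is \emph{definable} if it is the meaning of a
program without free variables. Such a program may mention names.

The two further constants that concern us are Plotkin's
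$\exists:(\nat\to\bool)\to\bool$ and its analogue
$\E:(\term\to\bool)\to\bool$:
\[
\exists(\varphi)=\begin{cases}
\tru&\text{if }\varphi(n)=\tru\text{ for some }n\in\mathbb N,\\
\fls&\text{if }\varphi(\bot)=\fls,\\
\bot&\text{otherwise,}\end{cases}
\]
\[
\E(\varphi)=\begin{cases}
\tru&\text{if }\varphi(w)=\tru\text{ for some }w\in\Lambda,\\
\fls&\text{if }\varphi(\bot)=\fls,\\
\bot&\text{otherwise.}\end{cases}
\]
Both are equivariant and continuous.

\section{Computable Elements}
\label{sec:computable}

To speak of algorithms we fix a numbering of $\At$. A compact element may be
an infinite object, and may be fixed by permutations that move its names. We
therefore compute with explicit descriptions of compact elements, which we do
not identify even when they describe the same thing.

\begin{defi}
The \emph{codes} $c$ of each type, and the compact elements $|c|$ that they
denote, are as follows.
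\begin{itemize}
\item At a flat type, a code is an element, possibly $\bot$.
\item At $\sigma\times\tau$, it is a pair of codes.
\item At $\delta\tau$, it is a pair $(a,u)$, denoting $\abs{a}|u|$.
\item At $\sigma\to\tau$, it is a finite list $A$ of names with a finite list
of pairs of codes. We write $T_c$ for the union of the $A$-orbits of these
pairs. The pairs of elements denoted by $T_c$ must form a table, and $|c|$ is
its join.
\end{itemize}
\end{defi}

The map $c\mapsto|c|$ is equivariant, and by Proposition~\ref{prop:LP} every
compact element has a code. We regard codes and tuples of codes as trees,
through a fixed computable equivariant encoding that uses variables for
names, application for pairing and closed trees for tags and numbers.

\begin{exa}
At type $\name\to\bool$, the code with $A=[a]$ and pairs $(a,\tru)$,
$(b,\fls)$, where $b\neq a$, denotes the test for equality with $a$. The name
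$b$ occurs in the code but is fresh for its meaning.
\end{exa}

\begin{lem}\label{lem:codes}
At each type, the set of codes and the relations $|c|\sqsubseteq|c'|$ and
$|c|\con|c'|$ are decidable. Given finitely many $A$-orbits of codes whose
meanings are bounded, we can compute a code for their join. We can compute a
code for $|c|(|u|)$ from $c$ and $u$.
\end{lem}
\begin{proof}
For $B\supseteq A$, representatives of the $B$-orbits within an $A$-orbit of
codes can be computed: try all ways of identifying the names outside $A$ with
members of $B\setminus A$ or with new names. So quantifiers over such orbits
preserve decidability of equivariant properties.

Now use induction on types. Flat types and products are immediate. At
$\delta\tau$, compare concretions at a new name, and compute joins by
\eqref{eq:absjoin}. At $\sigma\to\tau$, the table condition for $T_c$ decides
whether $c$ is a code, and the same condition for $T_c\cup T_{c'}$ decides
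consistency. The value $|c|(|u|)$ is an orbit-finite join at type $\tau$. We
have $|c|\sqsubseteq|c'|$ just when $|v|\sqsubseteq|c'|(|u|)$ for all
$(u,v)\in T_c$. Finally, the join of the $A$-orbit of $|c|$ is coded by $A$
together with representatives of the $A$-orbits that meet $T_c$, and finite
joins are treated in the same way.
\end{proof}

\begin{defi}
An element $d\in\sem\tau$ is \emph{computable} if the set of codes $c$ with
$|c|\sqsubseteq d$ is recursively enumerable (r.e.).
\end{defi}

This is the usual definition for effectively given domains. A function $f$ is
computable just when the relation $|v|\sqsubseteq f(|u|)$ on codes is r.e.
Indeed, each step function has a code, and to check $|c|\sqsubseteq f$ it is
enough to check one pair from each $B$-orbit in $T_c$, where $B$ supports
both $c$ and $f$.

\begin{prop}\label{prop:sound}
Computable elements are closed under application, and every element definable
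in $\PNA+\E$ is computable.
\end{prop}
\begin{proof}
By continuity, $|v|\sqsubseteq f(x)$ just when $|v|\sqsubseteq f(|u|)$ for
some $|u|\sqsubseteq x$. This gives closure under application and
composition. Pairing and projections are clear, evaluation is computable by
Lemma~\ref{lem:codes}, and currying preserves computability by the check on
orbit representatives just described. It remains to treat the constants.

Apart from $\kw{fix}$, $\E$, $\kw{new}$ and concretion, each constant takes
compact arguments to a compact result whose code can be computed. For
$\kw{ex}$ and $\kw{the}$, evaluate the argument at the names in its code and
at one other name. Next, $|v|\sqsubseteq\kw{fix}\,|u|$ just when
$|v|\sqsubseteq|u|^n(\bot)$ for some $n$. For $\E$, evaluate the argument at
$\bot$ and at all trees in turn. The relation
$|v|\sqsubseteq a\backslash|u|$ is r.e.\ by induction on types, using
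\eqref{eq:restriction} and, at function types, orbit representatives of
$T_v$. This covers $\kw{new}$ and, by \eqref{eq:concretion}, concretion.
\end{proof}

\section{Defining the Computable Elements}
\label{sec:definability}

\subsection{Programming with trees}

Number the orbits of $\Lambda$ effectively, and call the number $\sh(w)$ of
the orbit of $w$ its \emph{shape}. A tree is determined by its shape and the
list of its free names in order of first occurrence. We write $\kw{nth}(w,i)$
for the $i$th of these names.

\begin{lem}\label{lem:firstorder}
The following are definable in $\PNA$.
\begin{enumerate}
\item The functions $\sh$ and $\kw{nth}$, equality of trees, and a function
$\kw{build}$, strict in its first argument, such that
$\kw{build}(\sh(w),\lambda i.\,\kw{nth}(w,i))=w$.
\item For each finitely supported partial computable function from tuples of
trees to trees, numbers or booleans, a function that agrees with it on its
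domain.
\item The maps sending $n$ and $\varphi$ to $\bigvee_{\sh(w)\le n}\varphi(w)$
and to $\bigwedge_{\sh(w)\le n}\varphi(w)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), use structural recursion, opening each binder by $\nu$ and
concretion. The free names are collected in a list, from which the opened
name is deleted before its scope is left. Given this list, a second recursion
computes the number of the de Bruijn form of the tree, with free names
replaced by their positions. Neither result contains an opened name, so the
restrictions have no effect. Conversely, $\kw{build}$ recurses on the de
Bruijn form, creating binders with $\alpha$.

For (2), combine the arguments and the names supporting the function into one
tree $w$. By equivariance, the free names of the result occur in $w$, and
their positions and the shape of the result depend only on $\sh(w)$. They are
given by partial recursive functions on numbers, which PCF can define.

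For (3), the disjunction over one orbit with $j$ free names is expressed by
$j$ nested uses of $\kw{ex}$, generated by recursion on $j$. The body builds
the tree and applies $\varphi$ if the chosen names are distinct, and returns
$\fls$ otherwise. Combine the orbits with $\vee$. Conjunction is dual.
\end{proof}

\subsection{Comparisons}

For the rest of this section, `definable' refers to $\PNA+\E$.

\begin{defi}
A \emph{comparison} for $\sigma$ is a definable function
$\theta_\sigma\in\sem{\term\times\sigma\to\bool}$ such that, for all codes
$c$ of type $\sigma$,
\[
\theta_\sigma(c,x)=\begin{cases}
\tru&\text{if }|c|\sqsubseteq x,\\
\fls&\text{if }|c|\ncon x,\\
\bot&\text{otherwise.}\end{cases}
\]
\end{defi}

Each flat type has a comparison: return $\tru$ if $c$ codes $\bot$, and
otherwise test for equality. Comparisons for $\sigma$ and $\tau$ give one for
$\sigma\times\tau$ by parallel conjunction.

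\begin{lem}\label{lem:flat}
If $\sigma$ has a comparison and $\gamma$ is flat, then every computable
$f\in\sem{\sigma\to\gamma}$ is definable.
\end{lem}
\begin{proof}
Suppose first that $\gamma=\bool$, and let $A$ support $f$. Let $U$ and $V$
be the sets of codes $c$ with $f(|c|)=\tru$ and $f(|c|)=\fls$ respectively.
They are r.e.\ and supported by $A$. Let $U_n$ consist of the codes of shape
at most $n$ for which a fixed, computable representative of their $A$-orbit
appears within $n$ steps of the enumeration of $U$. Define $V_n$ likewise.
These sets are supported by $A$, are decidable uniformly in $n$, and have
unions $U$ and $V$. By Lemma~\ref{lem:firstorder},
\[
P_n(x)=\bigvee_{c\in U_n}\theta_\sigma(c,x)
\qquad\text{and}\qquad
Q_n(x)=\bigvee_{c\in V_n}\theta_\sigma(c,x)
\]
are definable as functions of $n$ and $x$. So is the least solution of
\[
F_n(x)=P_n(x)\vee\bigl(\neg Q_n(x)\wedge F_{n+1}(x)\bigr).
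\]
We claim that $F_0=f$. If $f(x)=\tru$, then $f$ is already $\tru$ on a
compact element below $x$, so some $P_n(x)$ is $\tru$. Every element coded in
$V$ is inconsistent with $x$, so every $Q_k(x)$ is $\fls$. Hence
$F_k(x)=\tru$ for $k=n,n-1,\dots,0$. If $f(x)=\fls$, then some $Q_n(x)$ is
$\tru$ and every $P_k(x)$ is $\fls$, so $F_k(x)=\fls$ for $k=n,\dots,0$. If
$f(x)=\bot$, no $P_k(x)$ or $Q_k(x)$ is $\tru$, and then the sequence that is
constantly $\bot$ solves the equations at $x$.

Now let $\gamma=\term$. The predicates
\[
(k,x)\mapsto\bigl(\sh(f(x))=k\bigr)
\qquad\text{and}\qquad
(i,a,x)\mapsto\bigl(\kw{nth}(f(x),i)=a\bigr)
\]
are computable by Proposition~\ref{prop:sound}. Their argument types have
comparisons, so they are definable by the boolean case. A search through
$k=0,1,\dots$ using the first predicate finds the shape of $f(x)$, and
diverges if $f(x)=\bot$. Applying $\kw{the}$ to the second finds its free
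names, and $\kw{build}$ assembles the result. For $\nat$ only the search is
needed, and for $\name$ only $\kw{the}$.
\end{proof}

\subsection{The definability theorem}

\begin{thm}\label{thm:universal}
At every type, an element is definable in $\PNA+\E$ if and only if it is
computable.
\end{thm}
\begin{proof}
One direction is Proposition~\ref{prop:sound}. For the other we prove, by
induction on $\tau$, that
\begin{enumerate}
\item $\tau$ has a comparison, and
\item if $\sigma$ has a comparison, every computable
$f\in\sem{\sigma\to\tau}$ is definable.
\end{enumerate}
This suffices, since we can apply (2) to constant functions on $\bool$. Flat
types have been dealt with, and products are treated componentwise.

Let $\tau=\delta\rho$. The order and consistency on abstractions are tested
by concretion at a fresh name, so for (1) we can take
\[
\theta_\tau((a,u),p)=\nu b.\,\theta_\rho\bigl((a\,b)\cdot u,\ p@b\bigr).
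\]
For (2), choose $a\fr f$. The function $x\mapsto f(x)@a$ is computable, and
hence is defined by a program $e$. Since $\abs{b}(f(x)@b)=f(x)$ for fresh
$b$, the program $\lambda x.\,\alpha a.\,e\,x$ defines $f$.

Let $\tau=\rho\to\rho'$. For (2), uncurry $f$ and use the induction
hypothesis for $\rho'$, noting that $\sigma\times\rho$ has a comparison. For
(1), define $j\in\sem{\term\times\term\to\rho}$ as follows. If $u$ is not a
code of type $\rho$, let $j(u,w)=\bot$. Otherwise let
\[
j(u,w)=\begin{cases}
|u|\sqcup|w|&\text{if $w$ is a code of type $\rho$ and }|u|\con|w|,\\
|u|&\text{in all other cases, including }w=\bot.\end{cases}
\]
This function is equivariant and continuous, and it is computable by
Lemma~\ref{lem:codes}. So it is definable, by (2) for $\rho$. Put
\[
H(u,v,g)=\neg\,\E\bigl(\lambda w.\,\neg\,\theta_{\rho'}(v,\ g(j(u,w)))\bigr).
\]
For codes $u$ and $v$, the value $H(u,v,g)$ is $\tru$ exactly when the
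comparison succeeds at $w=\bot$, that is, when $|v|\sqsubseteq g(|u|)$. As
$w$ ranges over trees, $j(u,w)$ ranges over all compact elements above $|u|$.
So $H(u,v,g)$ is $\fls$ exactly when $|v|\ncon g(u')$ for some compact
$u'\sqsupseteq|u|$. By \eqref{eq:incon}, the function
\[
\theta_\tau(c,g)=\bigwedge_{(u,v)\in T_c}H(u,v,g)
\]
takes the values required of a comparison. It is definable by
Lemma~\ref{lem:firstorder}, because membership of $T_c$ is decidable and the
shapes of its members are those of the pairs listed in $c$.
\end{proof}

\begin{rem}\label{rem:approx}
The functionals
$\E_n(\varphi)=\varphi(\bot)\vee\bigvee_{\sh(w)\le n}\varphi(w)$ are
definable in $\PNA$ and form an equivariant chain with join $\E$. A compact
element is computable, so it is $\sem e(\E)$ for some program $e$ of $\PNA$,
and by compactness it is $\sem e(\E_n)$ for some $n$. Thus compact elements
of all types are definable in $\PNA$ itself. This consequence can also be
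obtained from the simple types and definable retracts of \cite{LP14}.
\end{rem}

\section{A Logical Relation for Symmetry}
\label{sec:relation}

It is tempting to define $\E(\varphi)$ as $\exists(\lambda n.\,\E_n(\varphi))$.
This gets the positive answers right. The negative answer, however, requires
$\E_n(\varphi)$ to be evaluated at $n=\bot$, and the number of nested
quantifiers over names in $\E_n$ depends on $n$. We now show that no other
attempt can succeed.

\begin{defi}
A type is \emph{elementary} if it has the form
$\rho_1\to\dots\to\rho_n\to\gamma$, where $\gamma$ is flat and each $\rho_i$
has the form $\iota_1\to\dots\to\iota_k\to\gamma'$ with $k\geq0$, $\gamma'$
flat, and every $\iota_l$ one of $\bool$, $\nat$ and $\name$.
\end{defi}

The types of $\vee$, $\kw{ex}$, $\kw{the}$ and $\exists$ are elementary. That
of $\E$ is not.

\begin{thm}\label{thm:necessary}
Let $\mathcal C$ be any set of elements of elementary types, computable or
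not. Then $\E$ is not definable in $\PNA+\mathcal C$. In particular,
$\PNA+\exists$ does not define all computable elements.
\end{thm}

The proof compares a finite unfolding of a program with the program itself,
on a sequence of increasingly symmetric arguments.

\subsection{Tame sequences}

Choose sets $B_m\subseteq\At$ of size $m$ and a non-principal ultrafilter on
$\mathbb N$. `Almost all $m$' refers to this ultrafilter, and operations on
sequences are applied pointwise.

\begin{defi}
A sequence $(y_m)$ in a nominal set is \emph{tame} if there are sets
$W_m\subseteq\At$ of bounded size such that, for almost all $m$, every
permutation of $B_m\setminus W_m$ fixes $y_m$.
\end{defi}

Constant sequences are tame, and so are all sequences in $\sem\bool$,
$\sem\nat$ and $\sem\name$. Taking unions of the sets $W_m$ shows that tame
sequences are closed under pairing and application. Hence a finitely
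supported function of finitely many tame sequences gives a tame sequence.

\begin{exa}\label{exa:orderings}
Call a tree $b_1\,b_2\cdots b_m$ an \emph{ordering} of $B_m$ if it lists each
member of $B_m$ once. Let $\varphi_m\in\sem{\term\to\bool}$ be $\tru$ on the
orderings of $B_m$ and $\bot$ elsewhere. The sequence $(\varphi_m)$ is tame,
with $W_m=\emptyset$. But no non-trivial permutation of $B_m$ fixes an
ordering. So if $(w_m)$ is tame, then $\varphi_m(w_m)=\bot$ for almost all
$m$.
\end{exa}

\begin{defi}
The relation $x\R_\tau y$, between an arbitrary sequence $x$ and a tame
sequence $y$ in $\sem\tau$, is defined by induction on $\tau$.
\begin{itemize}
\item At flat types, $x_m\con y_m$ for almost all $m$.
\item At products, the components are related.
\item At $\sigma\to\rho$, we have $x(x')\R_\rho y(y')$ whenever
$x'\R_\sigma y'$.
\item At $\delta\rho$, we have $x@a\R_\rho y@a$ for some sequence of names
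with $a_m\fr(x_m,y_m)$.
\end{itemize}
\end{defi}

The relation is unaffected by changing the sequences outside a set in the
ultrafilter.

\begin{lem}\label{lem:closure}
Let $a$ and $b$ be sequences of names.
\begin{enumerate}
\item If $x\R y$, then $(a\,b)\cdot x\R(a\,b)\cdot y$. Consequently, the
clause for $\delta\rho$ holds for some fresh sequence just when it holds for
all of them.
\item We have $\bot\R y$ for all tame $y$, and $x\R\bot$ for all $x$.
\item If $x\R y$, then $a\backslash x\R a\backslash y$.
\end{enumerate}
\end{lem}
\begin{proof}
All right-hand sides are tame, by the closure properties above. Each part is
an induction on types, with products treated componentwise.

For (1), consistency is equivariant. At function types, apply the same
transpositions to the arguments, and at abstraction types apply them to the
fresh sequence. For the consequence, transpose one fresh sequence with
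another: this fixes $x$ and $y$ and exchanges their concretions. Part (2)
holds because $\bot$ is consistent with everything and is preserved by
application and concretion. For (3), at flat types restriction either leaves
an element alone or replaces it by $\bot$. At function and abstraction types,
choose $b_m$ fresh for all the data at index $m$, and use
\eqref{eq:restriction}, part (1) and the induction hypothesis.
\end{proof}

\subsection{The fundamental lemma}

For a program $e$, let $e_n$ be the result of replacing each $\kw{fix}$ by
$\lambda f.\,f^n(\bot)$. The meanings of the $e_n$ have a common finite
support and form a chain with join $\sem e$.

\begin{lem}\label{lem:fundamental}
If $e$ is a closed program of $\PNA+\mathcal C$, then $\sem{e_n}\R\sem e$ as
constant sequences, for every $n$.
\end{lem}
\begin{proof}
We prove the usual statement for open programs in related environments, by
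induction on typing. The right-hand sides are tame because the meaning of a
program is a finitely supported function of its environment. The cases for
the $\lambda$-calculus and pairs are then immediate, and only the constants
remain.

For $\kw{fix}$, suppose $f\R g$. By Lemma~\ref{lem:closure}(2),
$\bot\R\kw{fix}\,g$, and so $f^n(\bot)\R g^n(\kw{fix}\,g)=\kw{fix}\,g$.

Consider a constant of elementary type, and related arguments $f\R g$ of type
$\rho_i$. We claim that $f_m\con g_m$ for almost all $m$. If not, then by
\eqref{eq:incon} we can choose, for almost all $m$, a tuple $z_m$ on which
$f_m$ and $g_m$ take inconsistent values. Its components are lifted booleans,
numbers and names, so they form tame sequences that are related to
themselves. This contradicts $f\R g$. By monotonicity, the constant takes
consistent arguments to consistent results. This covers $\mathcal C$, the
constants at flat types, $\kw{ex}$ and $\kw{the}$. It covers $\kw{L}$ too,
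since related elements of $\sem{\delta\term}$ are almost always consistent.

Conditionals, case analysis, swapping and concretion are strict in certain
flat arguments. If one of those arguments is almost always $\bot$ on either
side, use Lemma~\ref{lem:closure}(2). Otherwise they are almost always equal
on the two sides. A conditional or case analysis then almost always selects
one and the same branch. The components passed to a branch are equal and
tame, and so are related. Swapping is handled by Lemma~\ref{lem:closure}(1),
and concretion by \eqref{eq:concretion} with parts (1) and (3).

Finally, given $f\R g$ at $\name\to\tau$, choose $a_m\fr(f_m,g_m)$. Then
$f(a)\R g(a)$. This gives $\kw{abs}(f)\R\kw{abs}(g)$ by definition, and
$\kw{new}(f)\R\kw{new}(g)$ by Lemma~\ref{lem:closure}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Suppose $\sem e=\E$, and let $\psi=\lambda w.\,\fls$. Since $\E(\psi)=\fls$,
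we have $\sem{e_n}(\psi)=\fls$ for some $n$. By Example~\ref{exa:orderings},
the constant sequence $\psi$ is related to $(\varphi_m)$.
Lemma~\ref{lem:fundamental} now gives $\sem{e_n}(\psi)\con\sem e(\varphi_m)$
for almost all $m$. But $\E(\varphi_m)=\tru$ for all $m\geq1$. The last
sentence of the theorem follows because $\E$ is computable.
\end{proof}

\begin{rem}\label{rem:third}
The failure does not depend on having a type of trees. Consider the
computable functional of type $((\nat\to\name)\to\bool)\to\bool$ that is
$\tru$ on $\varphi$ if $\varphi$ is $\tru$ somewhere, $\fls$ if
$\varphi(\bot)=\fls$, and $\bot$ otherwise. Let $\varphi_m(s)$ be $\tru$ when
$s(0),\dots,s(m-1)$ enumerate $B_m$, and $\bot$ otherwise. The same proof
shows that this functional is not definable in $\PNA+\mathcal C$. So for PCF
with names, unlike PCF, no choice of second-order constants defines all
computable elements.
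\end{rem}

\section{Universal Domains}
\label{sec:universal}

A domain $D$ is a \emph{retract} of $U$ if there are continuous maps
$s:D\to U$ and $r:U\to D$ with $r\circ s=\mathrm{id}$. We do not require them
to be equivariant, or to form an embedding--projection pair, so the next
result rules out the stricter notions of universality as well.

\begin{thm}\label{thm:nouniversal}
Each nominal Scott domain has only countably many of the domains $D_X$ of
Example~\ref{exa:graphs} as retracts. Hence there is no universal nominal
Scott domain, nor any countable family whose retracts include all nominal
Scott domains.
\end{thm}
\begin{proof}
Let $s:D_X\to U$ and $r:U\to D_X$ form a retraction, supported by $A$. Choose
distinct $a,b\notin A$, and let $G=\{(a,b)\}$. The element $s(G)$ is a
uniform-directed join of compact elements, $r$ is continuous and $G$ is
compact. So there is a compact $u\sqsubseteq s(G)$ with $G\subseteq r(u)$.
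The $(A\cup\{a,b\})$-orbit of $u$ is bounded by $s(G)$. Replacing $u$ by the
join of this orbit, which is compact by Proposition~\ref{prop:LP}, we may
assume that $A\cup\{a,b\}$ supports $u$.

For any edge $z=(a',b')$ between distinct names outside $A$, we can therefore
define $u_z=\pi\cdot u$, where $\pi$ is any permutation that fixes $A$
pointwise and sends $(a,b)$ to $z$. It satisfies $u_z\sqsubseteq s(\{z\})$
and $z\in r(u_z)$. Let $Z$ be a directed cycle of length $n\geq3$ on names
outside $A$. We claim that
\[
n\notin X\iff\{u_z\mid z\in Z\}\text{ is bounded in }U.
\]
If $n\notin X$, then $Z\in D_X$ and $s(Z)$ is a bound. Conversely, if $y$ is
a bound then $Z\subseteq r(y)\in D_X$, so $n\notin X$.

Thus $X$ is determined by $U$ and the tuple $(A,a,b,u)$. There are only
countably many such tuples, since $KU$ is countable, but there are
uncountably many sets $X$.
\end{proof}

In an ordinary Scott domain, finitely many compact elements have only
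finitely many joins. In a nominal one, a single orbit of compact elements can
carry uncountably many different patterns of consistency. Coherence removes
this freedom, because consistency is then determined by the orbits of pairs.
We obtain a nominal version of Plotkin's theorem on $\mathbb T^\omega$
\cite{Plo78}.

\begin{thm}\label{thm:coherent}
A nominal Scott domain is a retract of $\mathbb U=\sem{\term\to\bool}$ if and
only if it is coherent. The maps can then be chosen equivariant.
\end{thm}
\begin{proof}
The domain $\mathbb U$ is coherent. So is any retract of it: map a pairwise
consistent set into $\mathbb U$, take a bound there and map it back.

Conversely, let $D$ be coherent. For each orbit of $KD$, choose a member $c$
and a tree $w$ whose free names form the least support of $c$. There are
infinitely many orbits of trees with any given number of free names, so the
chosen trees can be taken from distinct orbits $C_0,C_1,\dots$. A permutation
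fixing a tree fixes its free names pointwise. Hence $|\pi\cdot w|=\pi\cdot c$
defines an equivariant surjection from $C=\bigcup_nC_n$ onto $KD$.

Let $s(x)(w)$ be $\tru$ if $w\in C$ and $|w|\sqsubseteq x$, be $\fls$ if
$w\in C$ and $|w|\ncon x$, and be $\bot$ otherwise. This map is equivariant
and monotone. It is continuous because $|w|$ is compact, and because if $|w|$
is consistent with every member of a uniform-directed set $S$, then the joins
$|w|\sqcup y$ for $y\in S$ form a uniform-directed set whose join bounds both
$|w|$ and $\bigsqcup S$.

For $w\in C_n$, let $k_w\in\mathbb U$ be $\tru$ at $w$, be $\fls$ at those
$w'\in C_0\cup\dots\cup C_n$ with $|w'|\ncon|w|$, and be $\bot$ elsewhere. It
is given by an orbit-finite table, so it is compact. The equivariant set
\[
T=\{(k_w,|w|)\mid w\in C\}
\]
is a table. Indeed, suppose $|w|\ncon|w'|$ with $w\in C_n$, $w'\in C_{n'}$
and $n'\le n$. Then $k_w(w')=\fls$ and $k_{w'}(w')=\tru$, so
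$k_w\ncon k_{w'}$. Put $r=f_T$.

If $|w|\sqsubseteq x$, then anything inconsistent with $|w|$ is inconsistent
with $x$. So $k_w\sqsubseteq s(x)$ exactly when $|w|\sqsubseteq x$. It
follows that $r(s(x))$ is the join of the compact elements below $x$, which
is $x$.
\end{proof}

\begin{cor}
In $\PNA+\E$, every type is a definable retract of $\term\to\bool$.
\end{cor}
\begin{proof}
Repeat the construction for $D=\sem\tau$, with $C_n$ the set of codes of
shape $n$. The map $s$ is computable by Lemma~\ref{lem:codes}. For compact
$g$, the element $r(g)$ is the join of the chain
\[
\bigsqcup\{|w|\mid w\in C_0\cup\dots\cup C_n,\ k_w\sqsubseteq g\},
\qquad n=0,1,\dots,
\]
whose members have a common support and codes that can be computed by the
same lemma. So $r$ is computable too. Now apply
Theorem~\ref{thm:universal}.
\end{proof}

\section{Discussion}

We have identified the computable elements of the nominal Scott model with
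the programs of a finite extension of PNA, and determined which nominal Scott
domains are retracts of its universal type. For both questions, replacing
`finite' by `orbit-finite' in the classical theory gives the wrong answer.
Plotkin's quantifier has to range over data containing arbitrarily many
names, and a universal domain exists only after consistency has been
restricted.

The results concern the parallel language. They do not give a fully abstract
model of sequential PNA. We have also used the symmetry of names with
equality alone. Theorem~\ref{thm:necessary} rests on the fact that a finite
set of names has no distinguished ordering, so that proof does not apply when
names are linearly ordered. It would be interesting to know whether
$\exists$ suffices in that setting.

\begin{thebibliography}{BGS99}

\bibitem[BGS99]{BGS99}
A.~Blass, Y.~Gurevich and S.~Shelah.
Choiceless polynomial time.
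\emph{Annals of Pure and Applied Logic}, 100:141--187, 1999.

\bibitem[BT18]{BT18}
M.~Boja\'nczyk and S.~Toru\'nczyk.
On computability and tractability for infinite sets.
In \emph{Proc.\ LICS 2018}. ACM, 2018.

\bibitem[GP02]{GP02}
M.~J. Gabbay and A.~M. Pitts.
A new approach to abstract syntax with variable binding.
\emph{Formal Aspects of Computing}, 13:341--363, 2002.

\bibitem[GS90]{GS90}
C.~A. Gunter and D.~S. Scott.
Semantic domains.
In \emph{Handbook of Theoretical Computer Science}, volume~B. Elsevier, 1990.

\bibitem[L\"os14]{Los14}
S.~L\"osch.
\emph{Program Equivalence in Functional Metaprogramming via Nominal Scott
Domains}.
PhD thesis, Technical Report UCAM-CL-TR-860, University of Cambridge, 2014.

\bibitem[LP13]{LP13}
S.~L\"osch and A.~M. Pitts.
Full abstraction for nominal Scott domains.
In \emph{Proc.\ POPL 2013}. ACM, 2013.

\bibitem[LP14]{LP14}
S.~L\"osch and A.~M. Pitts.
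Denotational semantics with nominal Scott domains.
\emph{Journal of the ACM}, 61(4), article~27, 2014.

\bibitem[Ode94]{Ode94}
M.~Odersky.
A functional theory of local names.
In \emph{Proc.\ POPL 1994}. ACM, 1994.

\bibitem[Pit13]{Pit13}
A.~M. Pitts.
\emph{Nominal Sets: Names and Symmetry in Computer Science}.
Cambridge University Press, 2013.

\bibitem[Plo77]{Plo77}
G.~D. Plotkin.
LCF considered as a programming language.
\emph{Theoretical Computer Science}, 5:223--255, 1977.

\bibitem[Plo78]{Plo78}
G.~D. Plotkin.
$\mathbb T^\omega$ as a universal domain.
\emph{Journal of Computer and System Sciences}, 17:209--236, 1978.

\bibitem[Sie92]{Sie92}
K.~Sieber.
Reasoning about sequential functions via logical relations.
In \emph{Applications of Categories in Computer Science}.
Cambridge University Press, 1992.

\bibitem[TW09]{TW09}
D.~Turner and G.~Winskel.
Nominal domain theory for concurrency.
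In \emph{Proc.\ CSL 2009}, volume 5771 of \emph{LNCS}. Springer, 2009.

\end{thebibliography}
\end{document}
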